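\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\coh}{H}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\newcommand{\Ql}{\mathbb Q_\ell}
\newcommand{\Fl}{\mathbb F_\ell}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Aff}{\mathbb A}
\newcommand{\NN}{\mathbb N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\bY}{\mathbf Y}
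\newcommand{\bZ}{\mathbf Z}

\begin{document}

\title[Undecidability of finite generation for stacks]{Undecidability of finite generation\\ for cohomology rings of algebraic stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\ell$-adic cohomology ring of the quotient of a variety by a linear algebraic group is finitely generated. Hansen asked whether the same is true for every algebraic stack of finite type with affine diagonal.

We show that finite generation is an undecidable property of such stacks, even when all stabilizers are tori and there is an affine good moduli space. This follows from two realization theorems. First, the Betti numbers of such a stack can count exactly the solutions of any given Diophantine equation. Next, the degrees in which it has cohomology can encode any context-sensitive set of natural numbers, such as the set of primes. In particular, there is no computable bound on the degrees of generators when the ring is finitely generated. All of the stacks constructed have finitely generated cohomology modulo $\ell$.
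\end{abstract}

\maketitle

\section{Introduction}

Venkov \cite{Ve} and Evens \cite{Ev} proved that the cohomology ring of a finite group is finitely generated, and Quillen \cite{Qu} extended their theorem to equivariant cohomology. In algebraic geometry, equivariant cohomology is the cohomology of a quotient stack $[U/G]$. Illusie and Zheng \cite{IZ} developed Quillen's theory in this setting for torsion coefficients. With $\Ql$-coefficients, finite generation for quotient stacks follows from the Leray spectral sequence of $[U/G]\to BG$.

Not every stack is a quotient stack. Let $X$ be an algebraic stack of finite type over an algebraically closed field $k$, and let $\ell$ be a prime invertible in $k$. Each $\coh^n(X,\Ql)$ is finite dimensional, so $X$ has a Poincar\'e series
\[
P_X(z)=\sum_{n\ge 0}\dim \coh^n(X,\Ql)\,z^n,
\]
and one may consider the following condition.

\vspace{0.5em}
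\begin{itemize}
\item[\textbf{(fg)}:] $\coh^*(X,\Ql)$ is a finitely generated $\Ql$-algebra.
\end{itemize}
\vspace{0.5em}

\noindent
Under \textbf{(fg)}, the Betti numbers of $X$ are eventually given by a quasi-polynomial. Hansen asked whether \textbf{(fg)} holds whenever $X$ has affine diagonal. The question is recorded in the recent paper \cite{FG}, which is the closest earlier work. That paper proves a finite generation theorem for the Yoneda algebra of the intersection complex, and obtains \textbf{(fg)} under additional hypotheses. We make no claim of priority for the mere failure of \textbf{(fg)}. Our subject is how far the failure goes: which sequences of Betti numbers occur, and whether any effective criterion can recognize the stacks that satisfy \textbf{(fg)}.

We work inside a class of stacks that are very close to torus quotients.

\vspace{0.5em}
\begin{itemize}
\item[\textbf{(tor)}:] $X$ is of finite type over $k$, has affine diagonal and an affine good moduli space, is Zariski locally the quotient of an affine scheme by a torus, and all of its stabilizers are tori.
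\end{itemize}
\vspace{0.5em}

\noindent
\underline{{\bf Main Results:}} We prescribe the Poincar\'e series of a stack satisfying \textbf{(tor)} in two ways. \vspace{0.1in}

In Section~\ref{sec:real}, we start with a stack $\cW$ that has the cohomology of a point. We consider the linear maps obtained from restriction maps between its closed substacks by taking sums, composites and inverses. The kernel and cokernel of any such map form the reduced cohomology of a closed substack of some $\cW\times\Aff^N$ (Proposition~\ref{prop:real}).

In Section~\ref{sec:gerbe}, we construct a stack $\cW$ for which these maps include the vector fields $t_j\,\partial/\partial t_i$ on a polynomial ring. It follows (Theorem~\ref{thm:dio}) that for every $F\in\mathbb Z[n_1,\dots,n_r]$ there is a stack $X$ satisfying \textbf{(tor)} with
\[
P_X(z)=1+(z+z^2)\sum_{n\in\NN^r,\ F(n)=0} z^{2(n_1+\dots+n_r)}.
\]
This stack satisfies \textbf{(fg)} if and only if $F$ has finitely many zeros in $\NN^r$. Hence \textbf{(fg)} is undecidable (Corollary~\ref{cor:undec}).

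In Section~\ref{sec:machine}, we use the same operators to run counter machines. For every $S\subseteq\NN$ whose binary expansions form a context-sensitive language, we obtain (Theorem~\ref{thm:set}) a stack $X$ satisfying \textbf{(tor)} with
\[
P_X(z)=1+(z+z^2)\sum_{d\in S}z^{2d}.
\]
As a consequence, rationality of $P_X$ is undecidable, and the degrees of generators admit no computable bound when \textbf{(fg)} does hold (Corollary~\ref{cor:halt}). Our stacks are reducible, and we prove nothing about normal or smooth stacks.

Several ingredients are known in other settings. Anick \cite{An} encoded Diophantine equations in Hilbert series of graded algebras and in loop space homology. Their encoding by differential equations appears in \cite{Ad,DL}. Lemma~\ref{lem:adm} is the usual linearization of noncommutative localization \cite[Chapter 7]{Co}. Gerbes of infinite order are a standard source of stacks that are not quotients \cite{EHKV}, and the one used here is an algebraic model of the $3$-connected cover of the $3$-sphere.

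\section{Preliminaries}\label{sec:prelim}

The field $k$ and the prime $\ell$ are fixed as above, and $\NN=\{0,1,2,\dots\}$. All stacks are algebraic and of finite type over $k$, with affine diagonal. We write $\coh^*(X)=\coh^*(X,\Ql)$ and fix a trivialization of the Tate twist. A stack is {\bf acyclic} if $\coh^*(X)=\Ql$. Maps of graded vector spaces preserve degrees.

\subsection{Cohomology of stacks}

For a closed substack $Y\subseteq X$ with open complement $j$, put $\coh^*(X,Y)=\coh^*(X,j_!\Ql)$. We use the following standard facts; see \cite{Be,LO} for the formalism and \cite{De} for the K\"unneth formula for schemes, which extends to stacks by smooth descent.

\begin{enumerate}
\item Pairs and triples of closed substacks have long exact sequences. If $X=X'\cup Y$ is a union of closed substacks, then $\coh^*(X,Y)=\coh^*(X',X'\cap Y)$, and there is a Mayer--Vietoris sequence. Cup product maps $\coh^*(X,Y)\otimes\coh^*(X,Y')$ to $\coh^*(X,Y\cup Y')$.
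\item The K\"unneth map $\coh^*(Z)\otimes\coh^*(X,Y)\to\coh^*(Z\times X,Z\times Y)$ is an isomorphism.
\item The projection of a vector bundle induces an isomorphism on cohomology.
\item For a torus $T$, the ring $\coh^*(BT)$ is the symmetric algebra over $\Ql$ on the character group, placed in degree $2$ by first Chern classes.
\end{enumerate}

\subsection{Simplicial complexes as varieties}\label{subsec:simp}

Let $K$ be a simplicial complex on the vertex set $\{1,\dots,N\}$. For a simplex $\sigma$ and a subcomplex $K'$, set
\[
\Aff_\sigma=\Big\{y\in\Aff^N : \sum_j y_j=1,\ y_j=0\text{ for }j\notin\sigma\Big\},\qquad \Aff_{K'}=\bigcup_{\sigma\in K'}\Aff_\sigma .
\]
Each $\Aff_\sigma$ is an affine space, and $\Aff_\sigma\cap\Aff_\tau=\Aff_{\sigma\cap\tau}$, which is empty if $\sigma$ and $\tau$ are disjoint. The Mayer--Vietoris spectral sequence of this cover therefore identifies $\coh^*(\Aff_{K'},\Aff_{K''})$ with the simplicial cohomology $\coh^*(K',K'';\Ql)$. The identification respects restriction and connecting maps.

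\subsection{Admissible maps}

Fix a stack $\cW$. For a finite family $\bY=(Y_\alpha)$ of closed substacks of $\cW$, with repetitions allowed, write $\coh(\bY)=\bigoplus_\alpha\coh^*(Y_\alpha)$.

\begin{definition}
Let $\bY=(Y_\alpha)$ and $\bZ=(Z_\beta)$ be two such families. A map $\coh(\bY)\to\coh(\bZ)$ is {\bf elementary} if there are integers $c_{\beta\alpha}$, equal to zero unless $Z_\beta\subseteq Y_\alpha$, such that its $(\beta,\alpha)$ entry is $c_{\beta\alpha}$ times the restriction map. A map $\theta:\coh(\bY)\to\coh(\bZ)$ is {\bf admissible} if $\theta=bd^{-1}c$ for elementary maps
\[
\coh(\bY)\xrightarrow{\ c\ }\coh(\bZ')\xleftarrow{\ d\ }\coh(\bY')\xrightarrow{\ b\ }\coh(\bZ)
\]
with $d$ bijective.
\end{definition}

Identity maps are elementary, as are composites and block matrices of elementary maps. In particular every elementary map is admissible.

\begin{lemma}\label{lem:adm}
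\
\begin{enumerate}
\item For every admissible map $\theta$ there is an elementary map $\varphi$ with $\ker\varphi\cong\ker\theta$ and $\coker\varphi\cong\coker\theta$ as graded vector spaces.
\item Sums, negatives, composites and block matrices of admissible maps are admissible. So is the inverse of a bijective admissible map.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\theta=bd^{-1}c$ and define
\[
\varphi:\coh(\bY)\oplus\coh(\bY')\to\coh(\bZ)\oplus\coh(\bZ'),\qquad \varphi(v,y)=(by,\ cv-dy).
\]
After the substitution $y=d^{-1}cv+y'$, this becomes $(\theta v+by',-dy')$. Thus $\varphi$ differs from $\theta\oplus(-d)$ by automorphisms of its source and target.

(2) Let $\theta_i=b_id_i^{-1}c_i$ for $i=1,2$. Whenever the left sides are defined,
\[
\theta_1\pm\theta_2=\begin{pmatrix}b_1&\pm b_2\end{pmatrix}\begin{pmatrix}d_1&0\\0&d_2\end{pmatrix}^{-1}\begin{pmatrix}c_1\\c_2\end{pmatrix},\qquad
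\theta_2\theta_1=\begin{pmatrix}0&b_2\end{pmatrix}\begin{pmatrix}d_1&0\\-c_2b_1&d_2\end{pmatrix}^{-1}\begin{pmatrix}c_1\\0\end{pmatrix}.
\]
Inclusions of summands and projections onto summands are elementary, so block matrices of admissible maps are admissible. If $\theta$ is bijective, then so is the map $\varphi$ in (1), and $\theta^{-1}(w)$ is the first component of $\varphi^{-1}(w,0)$.
\end{proof}

\section{On the realization of admissible maps by closed substacks}\label{sec:real}

We now turn an admissible map into a stack. The construction places closed substacks of $\cW$ over the cells of a two dimensional complex, whose attaching maps record the integers $c_{\beta\alpha}$.

\begin{prop}\label{prop:real}
Let $\cW$ be acyclic and let $\theta$ be an admissible map. Then for some $N$ there is a connected closed substack $X\subseteq\cW\times\Aff^N$ with the following properties.
\begin{enumerate}
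\item For every $n\ge1$ there is an exact sequence
\[
0\to(\coker\theta)^{n-2}\to\coh^n(X)\to(\ker\theta)^{n-1}\to0 .
\]
\item The ideal $\coh^{>0}(X)$ is nilpotent. Hence $X$ satisfies {\rm\textbf{(fg)}} if and only if $\coh^*(X)$ is finite dimensional.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:adm}(1), we may assume that $\theta:\coh(\bY)\to\coh(\bZ)$ is elementary, with integers $c_{\beta\alpha}$. Form the CW complex with one vertex $v$, a loop $\gamma_\alpha$ for each $\alpha$, and a disc for each $\beta$ attached along the word $\prod_\alpha\gamma_\alpha^{c_{\beta\alpha}}$. Choose a triangulation $K$ in which the closed cells are subcomplexes, and let $N$ be its number of vertices. Let $K_\alpha$ be the loop $\gamma_\alpha$ and $K_\beta$ the closed cell of index $\beta$. Let $\partial K_\beta$ be the union of $v$ and of those $K_\alpha$ with $c_{\beta\alpha}\ne0$. Inside $\cW\times\Aff^N$, define
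\[
X_0=\cW\times\Aff_v,\qquad X_1=X_0\cup\bigcup_\alpha Y_\alpha\times\Aff_{K_\alpha},\qquad X=X_1\cup\bigcup_\beta Z_\beta\times\Aff_{K_\beta}.
\]

(1) The piece $Y_\alpha\times\Aff_{K_\alpha}$ meets $X_0$ in $Y_\alpha\times\Aff_v$, and two such pieces meet only inside $X_0$. Since $Z_\beta\subseteq Y_\alpha$ whenever $c_{\beta\alpha}\neq0$, the piece $Z_\beta\times\Aff_{K_\beta}$ meets $X_1$ in $Z_\beta\times\Aff_{\partial K_\beta}$. Two pieces of this second kind meet only inside $X_1$. Excision, the K\"unneth formula and Section~\ref{subsec:simp} give
\[
\coh^n(X_1,X_0)=\bigoplus_\alpha\coh^{n-1}(Y_\alpha),\qquad \coh^{n+1}(X,X_1)=\bigoplus_\beta\coh^{n-1}(Z_\beta).
\]
To compute the $\beta$ component of the connecting map between these groups, use the inclusion of triples
\[
Z_\beta\times(\Aff_{K_\beta},\Aff_{\partial K_\beta},\Aff_v)\longrightarrow(X,X_1,X_0).
\]
The cellular coboundary of $K_\beta$ has coefficient $c_{\beta\alpha}$ on the loop $\gamma_\alpha$. So the connecting map is $\theta$, up to a sign depending only on $n$. The long exact sequence of the triple now gives the stated sequence with $\coh^n(X,X_0)$ in the middle, for every $n\geq 0$. In particular $\coh^0(X,X_0)=0$. As $X_0\cong\cW$ is acyclic, $X$ is connected and $\coh^n(X,X_0)=\coh^n(X)$ for $n\ge1$.

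(2) Cover $X$ by the finitely many closed substacks
\[
X_0,\qquad Y_\alpha\times\Aff_\sigma\ \ (\sigma\in K_\alpha),\qquad Z_\beta\times\Aff_\sigma\ \ (\sigma\in K_\beta),
\]
and call them $C_1,\dots,C_m$. We claim that every $\xi\in\coh^{>0}(X)$ vanishes on each $C_i$. It vanishes on $X_0$, which is acyclic. Its restriction to $Y_\alpha\times\Aff_{K_\alpha}$ therefore vanishes on $Y_\alpha\times\Aff_v$. Since $K_\alpha$ is connected, this restriction lies in $\coh^*(Y_\alpha)\otimes\coh^{>0}(\Aff_{K_\alpha})$, and so it vanishes on each $Y_\alpha\times\Aff_\sigma$. The same argument applies to $Z_\beta$.

Given $m$ classes of positive degree, lift the $i$th one to $\coh^*(X,C_i)$. Their product then lifts to $\coh^*(X,X)=0$. Thus $(\coh^{>0}(X))^m=0$.
\end{proof}

\section{A gerbe construction for differential operators}\label{sec:gerbe}

In this section we build the ambient stack $\cW$. Derivatives will come from a $\Gm$-gerbe whose trivializations on two closed pieces differ by a line bundle. Multiplication by a variable will come from integrating in an auxiliary variable and restricting to a subtorus.

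Let $q=ab-c(1-c)$ and let $Q=\{q=0\}\subset\Aff^3$, with base point $o=(0,0,0)$. Then $Q$ is the variety of idempotent matrices $\left(\begin{smallmatrix}c&a\\ b&1-c\end{smallmatrix}\right)$ of rank one. Their images form a line bundle $\cL$ on $Q$, and the resulting map $Q\to\mathbb P^1$ is a Zariski locally trivial bundle of affine lines. Hence
\[
\coh^*(Q)=\Ql[x]/(x^2),\qquad x=c_1(\cL).
\]
Let $M=\{w(w-q)=0\}\subset\Aff^4$. Its components $M_+=\{w=0\}$ and $M_-=\{w=q\}$ are copies of $\Aff^3$, with scheme-theoretic intersection $M_0=Q$.

\begin{lemma}\label{lem:gerbe}
There is a Zariski locally trivial $\Gm$-gerbe $\cE\to M$ with the following properties, where $\cE_\pm$ and $\cE_0$ denote its restrictions to $M_\pm$ and $M_0$.
\begin{enumerate}
\item There are line bundles $L_\pm$ on $\cE_\pm$ that induce isomorphisms $\cE_\pm\cong M_\pm\times B\Gm$, and $L_-\cong L_+\otimes\cL$ on $\cE_0$.
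\item $\cE$ is acyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
For a scheme $U$ smooth over $M$, let $U_\pm$ and $U_0$ be the preimages of $M_\pm$ and $M_0$. Let $\cE(U)$ be the groupoid of triples $(L_+,L_-,\alpha)$, where $L_\pm$ is a line bundle on $U_\pm$ and $\alpha:L_+|_{U_0}\otimes\cL\to L_-|_{U_0}$ is an isomorphism. Such triples satisfy descent. They exist over the open sets $\{c\neq0\}$ and $\{c\ne1\}$ of $M$, because $\cL$ is trivial on the corresponding open sets of $Q$. Any two are locally isomorphic, because units on $U_0$ lift locally to units on $U_-$. Their automorphism sheaf is $\Gm$, because $\cO_U=\cO_{U_+}\times_{\cO_{U_0}}\cO_{U_-}$. This defines a $\Gm$-gerbe on $M$. The tautological line bundles $L_\pm$ have weight one, so they trivialize $\cE_\pm$. This proves (1).

Identify $\co{H}^*(\cE_\pm)$ with $\Ql[t]$ using $t=c_1(L_\pm)$, and $\coh^*(\cE_0)$ with $\Ql[t,x]/(x^2)$ using $t=c_1(L_+)$. The difference of restrictions in the Mayer--Vietoris sequence is
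\[
(f,g)\longmapsto f(t)-g(t+x)=f(t)-g(t)-x\,g'(t).
\]
Since $\Ql$ has characteristic zero, this map is surjective, and its kernel consists of the pairs of equal constants. This proves (2).
\end{proof}

\noindent
{\bf The ambient stack:} Fix $r\ge1$. Let $\cG=\cE^{r+1}$, with factors indexed by $0,\dots,r$. It is an acyclic gerbe over $M^{r+1}$, banded by $T=\Gm^{r+1}$. Its fiber over $(o,\dots,o)$ is a closed substack $O\cong BT$. Denote the standard characters of $T$ by $t_0,\dots,t_r$, written additively, and put $s=t_0$. Then
\[
A:=\coh^*(O)=\Ql[s,t_1,\dots,t_r].
\]
We write $\partial_i=\partial/\partial t_i$ for $0\le i\le r$.

The characters $\chi_0=s$ and $\chi_i=s-t_i$, for $1\le i\le r$, form another basis of the character group. Let $V$ be the representation of $T$ with coordinates $u_i,v_i$ of weights $\chi_i,-\chi_i$, for $0\le i\le r$. Let $\cV=[V/T]$, a vector bundle over $O$. The locus where $u_iv_i=1$ and all other coordinates vanish is a closed orbit with stabilizer $\ker\chi_i$. It defines a closed substack $O_i\subseteq\cV$ with
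\[
B_i:=\coh^*(O_i)=A/(\chi_i).
\]
We write $B=B_0=\Ql[t_1,\dots,t_r]$.

Regard $\cO_{\cV}$ and $\cO_O$ as quasi-coherent algebras on $\cG$, with $\cO_\cV\to\cO_O$ given by the zero section. Define
\[
\cW'=\Spec_\cG\big(\cO_\cG\times_{\cO_O}\cO_\cV\big),\qquad \cW_r=\cW'\times\Aff^3 .
\]
The algebra defining $\cW'$ is generated over $\cO_\cG$ by the linear functions on $\cV$, so it is of finite type. The stack $\cW'$ is the union of closed substacks $\cG$ and $\cV$ meeting in $O$. We regard it as the closed substack $\cW'\times\{o\}$ of $\cW_r$.

\begin{lemma}\label{lem:ambient}
The stack $\cW_r$ is acyclic. Every closed substack of $\cW_r\times\Aff^N$ satisfies {\rm\textbf{(tor)}}.
\end{lemma}

\begin{proof}
Restriction $\coh^*(\cV)\to\coh^*(O)$ is bijective. By the Mayer--Vietoris sequence, $\coh^*(\cW_r)=\coh^*(\cW')=\coh^*(\cG)=\Ql$.

A closed substack $X$ of $\cW_r\times\Aff^N$ is affine and of finite type over $\cG$, which is a Zariski locally trivial $T$-gerbe over an affine scheme. So $X$ has affine diagonal and is Zariski locally the quotient of an affine scheme by $T$. It is also cohomologically affine, so $X\to\Spec\Gamma(X,\cO_X)$ is a good moduli space \cite{Al}. Each stabilizer is the common kernel of a subset of the basis $\chi_0,\dots,\chi_r$, and hence is a torus.
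\end{proof}

From now on, admissibility refers to $\cW_r$. Consider the closed substack $R=O\times Q$ of $\cW_r$, for which $\coh^*(R)=A\oplus xA$.

\begin{lemma}\label{lem:basic}
For $0\le i\le r$, the following maps are admissible:
\begin{enumerate}
\item the quotient map $\rho_i:A\to B_i$,
\item the inclusion $\iota:A\to A\oplus xA$,
\item the map $D_i:A\to A\oplus xA$ given by $D_i(f)=x\,\partial_if$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:adm}(2) throughout. The first two maps are the composites
\[
\coh^*(O)\xleftarrow{\ \sim\ }\coh^*(\cV)\longrightarrow\coh^*(O_i),\qquad
\coh^*(O)\xleftarrow{\ \sim\ }\coh^*(O\times\Aff^3)\longrightarrow\coh^*(R).
\]

For (3), let $\cG^i_+,\cG^i_-,\cG^i_0\subseteq\cG$ be the products whose $i$th factor is $\cE_+,\cE_-,\cE_0$ respectively, and whose other factors are the fiber of $\cE$ over $o$. Let $\Gamma^i\subseteq\cG^i_0\times Q\subseteq\cW_r$ be the graph of the projection $\cG^i_0\to Q$. It is closed because $Q$ is separated. We have restriction maps
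\begin{equation}\label{eq:zigzag}
\coh^*(R)\longleftarrow\coh^*(\cG^i_-\times Q)\longrightarrow\coh^*(\Gamma^i)\longleftarrow\coh^*(\cG^i_+\times Q)\longrightarrow\coh^*(R).
\end{equation}
All five rings are identified with $A[x]/(x^2)$. Here $x$ is pulled back from the last factor $Q$, and $t_i$ means $c_1(L_-)$ in the second ring and $c_1(L_+)$ in the third and fourth. The two outer maps are then the identity, since $\cL$ is trivial at $o$, and the third map is the identity as well. By Lemma~\ref{lem:gerbe}(1), the second map sends $t_i$ to $t_i+x$ and fixes the other generators.

Thus all maps in \eqref{eq:zigzag} are bijective, and their composite from left to right is an admissible automorphism $\sigma_i$ with $\sigma_i(f)=f+x\,\partial_if$ for $f\in A$. Finally, $D_i=\sigma_i\iota-\iota$.
\end{proof}

\begin{prop}\label{prop:fields}
For $1\le i,j\le r$, the operator $t_j\partial_i:B\to B$ is admissible.
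\end{prop}

\begin{proof}
For $0\le j\le r$, consider the admissible map
\[
\Psi_j:A\oplus A\longrightarrow(A\oplus xA)\oplus B_j,\qquad (g,h)\longmapsto(\iota g+D_0h,\ \rho_jh).
\]
A polynomial $h$ is determined by $\partial h/\partial s$ and by its restriction to the hyperplane $\chi_j=0$, and both may be prescribed freely. Hence $\Psi_j$ is bijective, and the blocks of its inverse are admissible. Taking the $h$ component of $\Psi_j^{-1}$, we obtain admissible maps
\[
e_j:B_j\to A\quad(0\le j\le r),\qquad J:A\oplus xA\to A\quad(\text{from }j=0).
\]
Here $e_j(f)$ is the unique lift of $f$ that does not involve $s$, and $J(xg)=\int_0^s g\,ds$.

For $f\in B$ we get $JD_ie_0(f)=s\,\partial_if$. For $j\geq 1$, the map $\rho_0e_j\rho_j:A\to B$ is the substitution $s=t_j$. Therefore
\[
t_j\partial_i=\rho_0\,e_j\,\rho_j\,J\,D_i\,e_0. \qedhere
\]
\end{proof}

We record what Proposition~\ref{prop:real} gives for endomorphisms of $B$.

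\begin{corollary}\label{cor:series}
Let $\theta:B\to B$ be admissible, and let $\nu_d$ be the dimension of its kernel on homogeneous polynomials of degree $d$. Then there is a closed substack $X\subseteq\cW_r\times\Aff^N$ such that $\coh^{>0}(X)$ is nilpotent and
\[
P_X(z)=1+(z+z^2)\sum_{d\ge0}\nu_d\,z^{2d}.
\]
\end{corollary}

\begin{proof}
Polynomials of degree $d$ lie in cohomological degree $2d$ and form a finite dimensional space. On this space the kernel and cokernel of $\theta$ both have dimension $\nu_d$. Apply Lemma~\ref{lem:ambient} and Proposition~\ref{prop:real}.
\end{proof}

\begin{theorem}\label{thm:dio}
For every $F\in\mathbb Z[n_1,\dots,n_r]$ there is a closed substack $X_F\subseteq\cW_r\times\Aff^N$ satisfying {\rm\textbf{(tor)}} with
\[
P_{X_F}(z)=1+(z+z^2)\sum_{n\in\NN^r,\ F(n)=0}z^{2(n_1+\dots+n_r)}.
\]
It satisfies {\rm\textbf{(fg)}} if and only if $F$ has finitely many zeros in $\NN^r$.
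\end{theorem}

\begin{proof}
By Proposition~\ref{prop:fields} and Lemma~\ref{lem:adm}(2), the operator $F(t_1\partial_1,\dots,t_r\partial_r)$ is admissible. It multiplies the monomial $t^n=t_1^{n_1}\cdots t_r^{n_r}$ by the integer $F(n)$. The result follows from Corollary~\ref{cor:series} and Lemma~\ref{lem:ambient}.
\end{proof}

\noindent
\underline{{\bf Applications.}} The construction is effective in the following sense. For each $r$, the proofs use an explicit finite list of closed substacks of $\cW_r$, all defined over the prime field. The stack $X_F$ is a union $\bigcup_\sigma C_\sigma\times\Aff_\sigma$, where $\sigma$ runs through a finite simplicial complex and each $C_\sigma$ belongs to this list. We call $r$, together with this labelled complex, a {\bf description} of the stack. The formulas in Lemma~\ref{lem:adm} and the triangulation in Proposition~\ref{prop:real} compute a description of $X_F$ from $F$. It does not depend on $k$ or $\ell$.

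\begin{corollary}\label{cor:undec}
There is an integer $r$ for which no algorithm can decide, from a description of a closed substack $X\subseteq\cW_r\times\Aff^N$, whether $X$ satisfies {\rm\textbf{(fg)}}. This remains true under the promise that $X$ is either acyclic or fails {\rm\textbf{(fg)}}.
\end{corollary}

\begin{proof}
By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Ma}, there is a polynomial $U\in\mathbb Z[m,n_1,\dots,n_{r-1}]$ such that the set of $m\in\NN$ for which $U(m,-)$ has a zero in $\NN^{r-1}$ is not decidable. Regard $F_m=U(m,-)$ as a polynomial in $n_1,\dots,n_r$. Since $n_r$ does not occur, its zero set in $\NN^r$ is empty or infinite. By Theorem~\ref{thm:dio}, $X_{F_m}$ is acyclic in the first case and fails \textbf{(fg)} in the second.
\end{proof}

\section{A counter machine argument for prescribing Betti numbers}\label{sec:machine}

Theorem~\ref{thm:dio} places a class in a degree that depends on all the unknowns of the equation, including auxiliary ones. To control the degrees themselves, we use the closure of admissible maps under inversion once more.

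\begin{definition}\label{def:machine}
A {\bf counter machine} with $r\ge2$ counters consists of a finite set $\Sigma$ of states, an initial state $p_0$, a final state $p_1$, and finitely many instructions. A configuration is a pair $(p,n)\in\Sigma\times\NN^r$. Each instruction leads from a given state to a given state and is of one of two kinds.
\begin{itemize}
\item For given $i\ne j$, it applies when $n_i>0$, lowers $n_i$ by one and raises $n_j$ by one.
\item For given $i$, it applies when $n_i=0$ and leaves $n$ unchanged.
\end{itemize}
Several instructions may apply to the same configuration. The machine {\bf accepts} $d\in\NN$ if some sequence of instructions leads from $(p_0,(d,0,\dots,0))$ to $(p_1,(d,0,\dots,0))$.
\end{definition}

\begin{lemma}\label{lem:machine}
Given a counter machine with $r$ counters, there is an admissible map $\theta:B\to B$ whose kernel is spanned by the monomials $t_1^d$ for which $d$ is not accepted.
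\end{lemma}

\begin{proof}
The operator $1+t_i\partial_i$ is bijective on $B$. For $i\ne j$, the operators
\[
S_{ij}=(1+t_i\partial_i)^{-1}\,t_j\partial_i,\qquad E_i=1-S_{ji}S_{ij}
\]
are therefore admissible. If $n_i>0$, then $S_{ij}(t^n)=t^nt_j/t_i$ and $E_i(t^n)=0$. If $n_i=0$, then $S_{ij}(t^n)=0$ and $E_i(t^n)=t^n$. So these operators carry out the two kinds of instruction on the monomial basis.

Identify the monomial basis of $B^{\Sigma}$ with the set of configurations. Let $\Phi$ be the endomorphism of $B^\Sigma$ whose $(p',p)$ block is the sum of the operators attached to the instructions from $p$ to $p'$. It is admissible. In each degree it is a finite matrix of nonnegative integers, whose column sums are at most the number $m$ of instructions. Hence $m+1-\Phi$ is invertible over $\mathbb Q$ in each degree, and over $\mathbb R$ its inverse is the convergent series
\[
(m+1-\Phi)^{-1}=\sum_{j\ge0}\frac{\Phi^j}{(m+1)^{j+1}}.
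\]
All terms are nonnegative. Thus an entry of the inverse is a nonzero rational number exactly when some sequence of instructions joins the corresponding configurations. The inverse over $\Ql$ is the same rational matrix.

Let $G:B\to B$ be the $(p_1,p_0)$ block of this inverse, and let $\Pi=E_2\cdots E_r$, which is the projection onto $\Ql[t_1]$. The map
\[
\theta=\Pi\,G\,\Pi+1-\Pi
\]
is admissible. It fixes every monomial that is not a power of $t_1$. It multiplies $t_1^d$ by a rational number that is nonzero exactly when $d$ is accepted.
\end{proof}

Call $S\subseteq\NN$ {\bf context-sensitive} if the binary expansions of its elements form a context-sensitive language. By \cite{Ku}, this means that a nondeterministic Turing machine can recognize $d\in S$ in space $O(\log d)$.

\begin{theorem}\label{thm:set}
For every context-sensitive set $S\subseteq\NN$ there is a stack $X_S$ satisfying {\rm\textbf{(tor)}} with
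\[
P_{X_S}(z)=1+(z+z^2)\sum_{d\in S}z^{2d}.
\]
It satisfies {\rm\textbf{(fg)}} if and only if $S$ is finite. A description of $X_S$ can be computed from a linear bounded automaton recognizing $S$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:cs}, one can construct a counter machine that accepts exactly $\NN\setminus S$. Apply Lemma~\ref{lem:machine}, Corollary~\ref{cor:series} and Lemma~\ref{lem:ambient}.
\end{proof}

\noindent
\underline{{\bf Applications.}} Most familiar sets of integers are context-sensitive, and so are sets that record the running time of a computation.

\begin{example}
Trial division of $d$ takes space $O(\log d)$. So there is a stack satisfying \textbf{(tor)} whose reduced cohomology is one dimensional in the degrees $2p+1$ and $2p+2$, for $p$ prime, and vanishes in all other degrees. Likewise, there is a stack for which \textbf{(fg)} fails if and only if there are infinitely many twin primes.
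\end{example}

\begin{corollary}\label{cor:halt}
Consider stacks $X$ given by descriptions, so that they satisfy {\rm\textbf{(tor)}}.
\begin{enumerate}
\item No algorithm decides whether $P_X$ is a rational function. This remains true under the promise that $P_X$ either equals $1$ or has the unit circle as a natural boundary.
\item No computable function of the description bounds the degrees of a minimal set of generators of $\coh^*(X)$ for all $X$ satisfying {\rm\textbf{(fg)}}.
\end{enumerate}
\end{corollary}

\begin{proof}
Fix a Turing machine and run it on the empty tape. Let $S$ be the set of $2^j$ such that it halts within $j$ steps, and let $S'$ be the set of $2^j$ such that it halts at step $j$ exactly. Simulating $j$ steps takes space $O(j)$, so linear bounded automata for $S$ and $S'$ can be computed from the machine.

(1) If the machine never halts, then $P_{X_S}=1$. Otherwise $\sum_{d\in S}z^{2d}$ is an infinite lacunary series, and Hadamard's gap theorem shows that the unit circle is a natural boundary of $P_{X_S}$. Distinguishing the two cases would solve the halting problem.

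(2) The set $S'$ has at most one element, so $X_{S'}$ satisfies \textbf{(fg)}. If the machine halts at step $j$, then $\coh^*(X_{S'})$ needs a generator of degree $2^{j+1}+1$. A computable bound on this degree would again solve the halting problem.
\end{proof}

Finally, we check that the failure of finite generation in these examples cannot be seen with finite coefficients. Taking $\ell$th powers to remove a nilpotent obstruction is a standard device; see \cite{Qu} and \cite[Section 4]{NWW}.

\begin{prop}
For every closed substack $X\subseteq\cW_r\times\Aff^N$, the algebra $\coh^*(X,\Fl)$ is finitely generated.
\end{prop}

\begin{proof}
In $\Fl[t,x]/(x^2)$ we have $(t+x)^\ell=t^\ell$. By the Mayer--Vietoris sequence, some class in $\coh^{2\ell}(\cE,\Fl)$ restricts to $t^\ell$ on both $\cE_+$ and $\cE_-$. Pulling it back along the $r+1$ projections $X\to\cE$ makes $\coh^*(X,\Fl)$ an algebra over a polynomial ring $\Lambda$ in $r+1$ variables.

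Cover $X$ by the preimages of the $2^{r+1}$ closed substacks $\cE_\pm\times\dots\times\cE_\pm$ of $\cG$. Any intersection of members of this cover is affine over $BT$, so it has the form $[U/T]$ with $U$ affine of finite type. By the Leray spectral sequence, its cohomology is a finite module over $\coh^*(BT,\Fl)=\Fl[t_0,\dots,t_r]$. The variables of $\Lambda$ act on it as $t_0^\ell,\dots,t_r^\ell$, so it is also finite over $\Lambda$. The Mayer--Vietoris spectral sequence of the cover is $\Lambda$-linear and has finitely many columns. Hence $\coh^*(X,\Fl)$ is a finite $\Lambda$-module.
\end{proof}

\appendix
\section{Counter machines for context-sensitive sets}

We explain how standard results in automata theory produce machines of the exact form required in Definition~\ref{def:machine}.

\begin{lemma}\label{lem:cs}
If $S\subseteq\NN$ is context-sensitive, then some counter machine accepts exactly $\NN\setminus S$. It can be computed from a linear bounded automaton recognizing $S$.
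\end{lemma}

\begin{proof}
Nondeterministic linear space is closed under complement \cite{Im,Sz}, so $\NN\setminus S$ is context-sensitive. The unary language $\{1^d:d\notin S\}$ is then recognized in nondeterministic logarithmic space: first write the length of the input in binary, then run the machine for $\NN\setminus S$. Every language in nondeterministic logarithmic space is recognized by a two-way nondeterministic finite automaton with some number $m\geq 1$ of heads \cite{Ha}. These conversions are effective.

On input $1^d$, a head has a position $h\in\{0,\dots,d+1\}$, where $0$ and $d+1$ carry the end markers. We may assume that all heads start at $0$ and move one at a time. For each head, put $h'=\min(h,d)$ and record in the state whether $h=d+1$. Also record in the state an ordering of the heads for which $h'_1\ge\dots\ge h'_m$. Use $r=m+1$ counters to store the gaps
\[
d-h'_1,\quad h'_1-h'_2,\quad\dots,\quad h'_{m-1}-h'_m,\quad h'_m .
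\]
Initially these are $(d,0,\dots,0)$.

The machine can branch on whether a counter is zero, since a counter is positive exactly when one unit can be moved out of it and back. It can therefore determine which of the $h'_i$ coincide and which symbol each head reads. To change some $h'_i$ by one, first reorder the heads with that value so that the moving head is outermost in the direction of motion. Then move one unit between its two adjacent gaps. When the automaton accepts, move all units to the first counter and enter the final state.
\end{proof}

\end{document}
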